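\documentclass[runningheads,fleqn]{svmult}
\usepackage{amsmath,amssymb}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}
\title*{The Density of Fisher Zeroes above Four Dimensions --
A Proof of Scaling for the Ising Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{The Density of Fisher Zeroes above Four Dimensions}
\maketitle

\begin{abstract}
We prove the scaling law for the density of Fisher zeroes of the
nearest-neighbour Ising model in every dimension $d\ge5$. On a torus of
volume $V$ the $j^{\rm th}$ zero lies at a distance of order $(j/V)^{1/2}$
from the critical point, uniformly in $j$ and $V$. Almost all nearby zeroes
lie on the low-temperature side, their mean impact angle is $\pi/4$, and the
specific-heat jump fixes their mean density to within a factor $\pi/2$. No
assumption is made about the locus of the zeroes.
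\end{abstract}

The rate at which partition function zeroes approach the real axis is widely
used to classify phase transitions. It can be studied in the complex field,
following Lee and Yang \cite{LY}, or in the complex temperature, following
Fisher \cite{Fi}. Itzykson, Pearson and Zuber \cite{IPZ} argued that in a
system of volume $V=L^d$, below the upper critical dimension, the
$j^{\rm th}$ zeroes of the two kinds lie at distances
\begin{equation}
 h_j\sim (j/V)^{(d+2-\eta)/2d}\;,\qquad r_j\sim (j/V)^{1/\nu d}
 \label{ipz}
\end{equation}
from the critical point. For periodic Ising systems with $d>4$ the exponents
are expected to be $3/4$ and $1/2$ \cite{BEHK}. Janke and Kenna \cite{JK}
turned such laws into a measure of transition strength. They plot the
cumulative density $(2j-1)/2V$ against $r_j$, observe that all $j$ and $L$
collapse onto one curve, and fit it to the form $G(r)\propto r^{2-\alpha}$ of
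Abe and Suzuki \cite{AS}. Their derivation assumes that the zeroes lie on a
line. The method was later extended, at the same level of rigour, to zeroes
which fill an area \cite{JJK}.

At first-order transitions covered by Pirogov--Sinai theory this picture is a
theorem of Biskup et al.\ \cite{BBCKK}. At continuous transitions the Fisher
zeroes are understood for solvable systems, such as the planar Ising model
\cite{LW} and mean-field models \cite{GPS}. We know of no proof of their
scaling law for a short-range lattice model without an exact solution. There
is no circle theorem to confine them, and the regular part of the specific
heat can be as large as the singular part. Here we give such a proof for the
Ising model in $d\ge5$.

Consider the torus $(\mathbb Z/L\mathbb Z)^d$ with $L\ge4$ even. Let
$H=\sum_{uv}\sigma_u\sigma_v$, summed over edges, let $M=\sum_u\sigma_u$, and
put
\[
 Z(\beta,h)=\sum_\sigma e^{\beta H+hM},\qquad p=V^{-1}\log Z,\qquad
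 m=p_h,\qquad \chi=p_{hh},
\]
where subscripts denote derivatives. Let $\beta_c$ be the critical point on
$\mathbb Z^d$. The zeroes of $Z(\cdot,0)$ in the upper half-plane, counted
with multiplicity, are written $\beta_c+z_j$, with $z_j=r_je^{i\theta_j}$ and
$r_1\le r_2\le\dots$. Those of $Z(\beta_c,\cdot)$ are $\pm ih_j$, with
$0<h_1\le h_2\le\dots$. The cumulative density is
$G_L(r)=V^{-1}\#\{j:r_j\le r\}$. We compare it with the real function
\begin{equation}
 K(x)=V\big[p(\beta_c+x,0)-p(\beta_c,0)-x\,p_\beta(\beta_c,0)\big].
 \label{K}
\end{equation}
With $w=V^{-1/2}$ and $\ell=\log(r/w)$, define the averages over scales
\[
 A=\frac1\ell\int_w^r\frac{G_L(s)}{s^2}\,\frac{ds}{s}\;,\qquad
 J=\frac2\ell\int_w^r\frac{K(x)-K(-x)}{Vx^2}\,\frac{dx}{x}\;.
\]
Thus $A$ is the mean amplitude of the density, and $J$ is the mean jump of the
specific heat $p_{\beta\beta}$. By the \emph{scaling limit} we mean any limit
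in which $r\to0$ and $r/w\to\infty$.

\begin{theorem}
Let $d\ge5$. There are positive constants $c,C,\lambda,r_0$, depending only on
$d$, such that the following statements hold.

\noindent(i) For all even $L\ge4$ and all $1\le j\le V$,
\[
 c\,(j/V)^{1/2}\le r_j\le C\,(j/V)^{1/2},\qquad
 c\,(j/V)^{3/4}\le h_j\le C\,(j/V)^{3/4}.
\]
Moreover, $cr^2\le G_L(r)\le Cr^2$ for $\lambda w\le r\le r_0$.

\noindent(ii) In the scaling limit,
$\#\{j:r_j\le r,\ \theta_j\ge\pi/2\}=o(Vr^2)$.

\noindent(iii) For $\lambda w\le r\le r_0$ we have $c\le J\le C$ and
\begin{align}
 &-\frac12\arg\sum_{r_j\le r}z_j^{-2}=\frac\pi4+O(1/\ell)\;,\label{angle}\\
 &A=\frac{J}{4\pi}+\frac1{V\ell}\sum_{r_j\le r}
   \frac{\sin^2(\theta_j-\pi/4)}{r_j^2}+O(1/\ell)\;.\label{amp}
\end{align}
In the scaling limit, $\;J/4\pi-o(1)\le A\le J/8+o(1)$.
\end{theorem}

Part (i) is the collapse sought in \cite{JK}, up to constant factors and with
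$\alpha=0$. It holds from the first zero out to the thermodynamic limit. The
value $J/4\pi$ in (iii) is the amplitude which a single line of zeroes at
angle $\pi/4$ would have. We first give a counting principle valid for any
model, and then establish its hypotheses for the Ising model.

\paragraph{Counting zeroes from the real axis:}
The tools here are the formulae of Jensen and Carleman \cite{Le}, together with
the positivity of the Boltzmann weights. Let $X$ be a random variable with
finitely many real values and mean zero. Put $F(z)=\EE e^{zX}$, and
$K(x)=\log F(x)$ for real $x$. Let $z_j$ be the zeroes of $F$ in the upper
half-plane, and let $n(r)$ count those with $|z_j|\le r$. The choice
$X=H-\langle H\rangle$ at $(\beta_c,0)$ gives (\ref{K}) and $n=VG_L$.

\begin{proposition}\label{count}
Let $1<\rho\le2$ and $w=V^{-1/\rho}\le x_0$. Suppose that
$K(x)\le BV|x|^\rho$ for $w\le|x|\le x_0$. Then, with constants depending only
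on $\rho$ and $B$:

\noindent(a) $0\le K(x)\le CV|x|^\rho$ for $|x|\le x_0$, and
$n(r)\le CVr^\rho$ for $r\le x_0/2$.

\noindent(b) For $0<s<r\le x_0/4$, with $0<\arg z_j<\pi$,
\begin{equation}
 \sum_{s<|z_j|\le r}z_j^{-\rho}=-\frac{i\rho}{2\pi}\int_s^r
 \frac{K(x)-e^{-i\pi\rho}K(-x)}{x^{\rho+1}}\,dx+O(V)\;.
 \label{rule}
\end{equation}

\noindent(c) Suppose in addition that, for $\lambda_1w\le x\le x_0$,
\[
 K(x)+K(-x)\ge B'Vx^\rho\ \ \text{if }\rho<2,\qquad
 K(x)-K(-x)\ge B'Vx^2\ \ \text{if }\rho=2,
\]
where $B'>0$. Then $n(r)\ge cVr^\rho$ for $\lambda w\le r\le x_0/4$, where $c$
and $\lambda$ also depend on $B'$ and $\lambda_1$.
\end{proposition}

\noindent\emph{Proof.}
(a) The function $K$ is convex and non-negative, and
$|F(z)|\le F(\operatorname{Re}z)$. Hence $|F|\le e^B$ on $|z|\le w$. Since
$F(0)=1$ and $F'(0)=0$, the Schwarz lemma gives
$|F(z)-1|\le(e^B+1)|z/w|^2$ on this disc. This extends the bound on $K$ to
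$|x|\le w$. Therefore $U=\log|F|$ satisfies $U(z)\le CV|z|^\rho$ for
$|z|\le x_0$. Jensen's formula on the circle of radius $2r$ now bounds $n(r)$.

(b) Because $U(0)=0$, the mean of $U$ on a circle $|z|=a$ is non-negative. The
mean of $|U|$ there is therefore at most $CVa^\rho$. Take a smooth cutoff
$\phi$ with $0\le\phi\le1$, equal to $1$ on $[s,r]$, supported in $[s/2,2r]$,
and with $|\phi^{(k)}(a)|\le Ca^{-k}$ for $k=1,2$. Put
$\Phi(z)=\phi(|z|)z^{-\rho}$.

Write $z=x+iy$. Near the real axis $U$ is smooth and even in $y$, so
$\partial_yU=0$ on the axis. Green's formula in the upper half-plane gives
\[
 2\pi\sum_j\Phi(z_j)=\int_{y>0}U\,\Delta\Phi
 +\int_{\mathbb R}K(x)\,\partial_y\Phi(x)\,dx\;.
\]
The Laplacian $\Delta\Phi$ vanishes outside the two cutoff annuli, and is
$O(|z|^{-\rho-2})$ in them. So the first integral is $O(V)$. For $x>0$ we have
\[
 \partial_y\Phi(x)=-i\rho\,\phi(x)x^{-\rho-1},\qquad
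 \partial_y\Phi(-x)=i\rho\,e^{-i\pi\rho}\phi(x)x^{-\rho-1}.
\]
By (a), replacing $\phi$ by the indicator of $(s,r]$ changes each side by
$O(V)$.

(c) For $a,a'\ge0$ one has
$|a-e^{-i\pi\rho}a'|\ge(a+a')\sin(\pi\rho/2)$. Thus in both cases the integral
in (\ref{rule}) has modulus at least $cV\log(r/s)$, provided
$s\ge\lambda_1w$. Take $s=r/Q$ with $Q$ a large constant. Then
$n(r)s^{-\rho}\ge cV\log Q-CV\ge V$. \hfill$\square$

\medskip
With $\rho=2-\alpha$, the Abe--Suzuki law follows up to constants in any model
which obeys these real bounds, wherever its zeroes lie. The main work is to
prove the bounds for the Ising model, uniformly in the volume.

\paragraph{Known bounds for the Ising model:}
From now on $d\ge5$ and $w=V^{-1/2}$, and constants depend only on $d$ unless
stated otherwise. We write $S(v)=\langle\sigma_0;\sigma_v\rangle$ for the
truncated two-point function on the torus. The subscript $\infty$ refers to
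$\mathbb Z^d$. We use the Griffiths, GHS and FKG inequalities, the Lee--Yang
theorem, and the following four results.

\smallskip\noindent
(I1) $m_\infty(\beta_c,h)\le Ch^{1/3}$ for $h>0$. This is due to Aizenman and
Fern\'andez \cite{AF}; see also \cite[Theorem 2.7]{Pa}. In particular, the
Gibbs state at $(\beta_c,0)$ is unique.

\smallskip\noindent
(I2) At $h=0$ and $\beta=\beta_c-s$, with $0<s\le\beta_c/2$, one has
$\chi_\infty\le C/s$ \cite{Ai} and $S_\infty(v)\le C(1+|v|)^{2-d}$. Liu, Panis
and Slade \cite[Theorem 1.1 and the corollaries following it]{LPS} prove that
$S(v)\le S_\infty(v)+C\chi_\infty/V$, and that $\chi(\beta_c,0)\ge cV^{1/2}$
for large $L$. Summing the first bound gives $\chi(\beta_c-s,0)\le C_1/s$.

\smallskip\noindent
(I3) For even $L$ and any $h$, the infrared bound \cite{FSS} gives
$\widehat S(k)\le C/(\beta|k|^2)$ for $k\neq0$. By Parseval's identity,
$\sum_vS(v)^2\le C+\chi^2/V$ when $\beta\ge\beta_c/2$.

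\smallskip\noindent
(I4) At $h=0$, the tree diagram bound \cite{Ai} shows that the fourth cumulant
of $M$ has modulus at most $2V\chi^4$.

\paragraph{Two replicas:}
Take two independent configurations $\sigma,\sigma'$, with joint expectation
$\EE$. As in Lebowitz \cite{Leb}, put $t=(\sigma+\sigma')/2$ and
$q=(\sigma-\sigma')/2$. Let $D=\{u:q_u\ne0\}$. Given $D$, the fields $q$ and
$t$ are independent Ising models with coupling $2\beta$. The first lives on
$D$ and has no external field. The second lives on the complement and feels
twice the original field. We write $\langle\cdot\rangle_D$ for this
conditional expectation.

The same description applies in a box $\Lambda$ with fixed boundary spins
$\omega$, on setting $t=\omega$ and $q=0$ on the boundary. We need two standard
facts; for recent uses of such monotonicity see \cite{EHL}.

\smallskip\noindent
(F1) \emph{If all fields and boundary spins are non-negative, the law of $D$
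satisfies the FKG inequality.} Indeed, by the Griffiths inequalities the
logarithm of a ferromagnetic partition function is increasing and supermodular
in the couplings and fields. Restricting the model to $D$ amounts to
multiplying these by $1_{u,v\in D}$ and $1_{u\in D}$, up to a factor
exponential in $|D|$. So the partition functions of $q$ and of $t$ are both
log-supermodular in $D$, which is the FKG lattice condition. Also by
Griffiths, $\langle q_uq_v\rangle_D$ increases with $D$, while
$\langle t_u\rangle_D$ and $\langle t_ut_v\rangle_D$ decrease.

\smallskip\noindent
(F2) \emph{Reverse the signs of a fixed set of couplings in a zero-field
ferromagnet. The ratio of the new partition function to the old one is
non-increasing in the absolute value of each coupling.} Indeed, the ratio is
the random-cluster probability that no open cycle contains an odd number of
reversed edges. This event is decreasing, and the random-cluster measure
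increases stochastically with the couplings.

\begin{lemma}\label{comp}
(a) For $h>0$ we have $m(\beta,h)\le m_\infty(\beta,h)$.

\noindent(b) In a box $\Lambda$ at $h=0$, for every boundary condition
$\omega$,
$\;\EE^\omega|\langle t_u\rangle^\omega_D|\le\langle\sigma_u\rangle^+_\Lambda$.
\end{lemma}

\noindent\emph{Proof.}
(a) We compare a torus with its covers, an idea used for partition functions
in \cite{Ru} and for two-point functions in \cite{LPS}. Double one side of the
torus. The doubled torus is the two-replica system with the replicas exchanged
across a hyperplane. On the edges crossing it,
\[
 \sigma_u\sigma'_v+\sigma'_u\sigma_v=2(t_ut_v-q_uq_v),
\]
so only the signs of some $q$-couplings change. By (F2), the law of $D$ is
reweighted by a decreasing function. By (F1), this cannot decrease
$m=\EE\langle t_0\rangle_D$. Now double all sides repeatedly. The
magnetization tends to $m_\infty$, because the limiting pressure is
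differentiable for $h>0$.

(b) Merge the boundary into a single vertex. Passing from $+$ to $\omega$
reverses some $t$-couplings. By (F2), it reweights the law of $D$ by an
increasing function. By monotonicity in the boundary condition and spin-flip
symmetry, $|\langle t_u\rangle^\omega_D|\le\langle t_u\rangle^+_D$. The right
side decreases with $D$, so (F1) gives the claim. \hfill$\square$

\medskip
Put $T_u=\sum_{u'\sim u}t_{u'}$. The differences between the replicas are
$H-H'=2\sum_uq_uT_u$ and $M-M'=2\sum_uq_u$. Hence, for real $a$ and $b$,
\begin{equation}
 \Var(aH+bM)=2\sum_{u,v}\EE\Big[\langle q_uq_v\rangle_D\,
 \big\langle(aT_u+b)(aT_v+b)\big\rangle_D\Big].
 \label{var}
\end{equation}
In a box the same formula holds with $H$ replaced by $H_\Lambda$, the sum over
edges which meet $\Lambda$.

Set $\Gamma(u,v)=2\EE[q_uq_vT_uT_v]$, so that
$\Var H=\sum_{u,v}\Gamma(u,v)$. On the torus with $h\ge0$, (F1) gives
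Lebowitz's inequality
\begin{equation}
 0\le\Gamma(0,v)\le S(v)\sum_{u'\sim0}\,\sum_{v'\sim v}
 \big[\tfrac12S(v'-u')+m^2\big].
 \label{leb}
\end{equation}
Summing over $v$, as in Sokal's bound on the specific heat \cite{So}, and
using Cauchy--Schwarz and (I3), we obtain
\begin{equation}
 p_{\beta\beta}\le C\,(1+\chi^2/V+m^2\chi)\qquad(\beta\ge\beta_c/2,\ h\ge0).
 \label{cv}
\end{equation}

\paragraph{The regular part of the specific heat:}
Uniqueness at $(\beta_c,0)$ has the following consequence, which we call
\emph{local convergence}. The expectation of a fixed local observable is as
close as we like to its critical value, provided that the system contains a
large enough box around it and that $(\beta,h)$ is close enough to
$(\beta_c,0)$. This holds uniformly in the boundary condition. To see it, first
choose the box by uniqueness, and then use continuity in $(\beta,h)$ for that
box.

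Let $\Gamma_c(v)$ be the value of $\Gamma(0,v)$ in the critical state. At
$(\beta_c-s,0)$, (\ref{leb}) and (I2) give
\begin{equation}
 \Gamma(0,v)\le C(1+|v|)^{4-2d}+C(sV)^{-2}.
 \label{tail}
\end{equation}
Letting $L\to\infty$ and then $s\to0$ shows that
$0\le\Gamma_c(v)\le C(1+|v|)^{4-2d}$. Hence
\[
 \kappa=\sum_v\Gamma_c(v)
\]
is finite, and it is positive because $\Gamma_c(0)>0$. The next lemma shows
that this much specific heat is present everywhere near the critical point,
including at complex temperatures.

\begin{lemma}\label{reg}
For each $\varepsilon>0$ there is a $\delta>0$ such that the following hold on
the torus when $L\ge1/\delta$ and $|\beta-\beta_c|\le\delta$.

\noindent(a) If $0\le h\le\delta$, then
$\Var(aH+bM)\ge(\kappa-\varepsilon)Va^2$ for all real $a,b$.

\noindent(b) If $h=0$ and $|y|\le\delta$, then
$|\langle e^{iyH}\rangle|\le\exp[-\tfrac12(\kappa-\varepsilon)Vy^2]$.

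\noindent(c) If $h=0$ and $\beta\le\beta_c-w/\delta$, then
$\Var H\le(\kappa+\varepsilon)V$.
\end{lemma}

\noindent\emph{Proof.}
We may assume $\varepsilon<\kappa$. Put $\tau_u=\langle T_u\rangle_D$. The last
factor in (\ref{var}) equals
\[
 a^2\langle T_u;T_v\rangle_D+(a\tau_u+b)(a\tau_v+b).
\]
The second term contributes
$2\EE\big(\sum_uq_u(a\tau_u+b)\big)^2\ge0$. The first is non-negative for each
pair $u,v$, by the FKG inequality for $t$, whatever the boundary condition.
Since also $\langle q_uq_v\rangle_D\ge0$, we may discard any pairs we wish.
Using $|\tau_v|\le2d$, we get, for every set of sites $I$ and every $R$,
\begin{equation}
 \Var(aH+bM)\ge a^2\sum_{u\in I}\ \sum_{|v-u|\le R}
 \big[\Gamma(u,v)-4d\,\EE|\tau_u|\big].
 \label{low}
\end{equation}

Choose $R$ with $\sum_{|v|\le R}\Gamma_c(v)>\kappa-\varepsilon/4$. On the
torus $\EE|\tau_u|=2dm$. In a box, Lemma~\ref{comp}(b) gives
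$\EE|\tau_u|\le\sum_{u'\sim u}\langle\sigma_{u'}\rangle^+_\Lambda$. By local
convergence there are therefore $N$ and $\delta$ such that the inner sum in
(\ref{low}) exceeds $\kappa-\varepsilon/2$ whenever the system contains the
box of radius $N$ around $u$. This proves (a), after decreasing $\delta$ so
that the torus contains such a box.

It also shows that in a box $\Lambda$ of side $k>2N$, for every $\omega$,
\[
 \Var^\omega H_\Lambda\ge(\kappa-\varepsilon/2)(k-2N)^d.
\]
For (b) we condition on a grid, as in proofs of local limit theorems
\cite{DT}. Place $\lfloor L/(k+1)\rfloor^d$ such boxes in the torus, no two of
them adjacent. Given the remaining spins, the variables $H_\Lambda$ are
independent, and their sum differs from $H$ by a constant. In each box,
\[
 |\langle e^{iyH_\Lambda}\rangle^\omega|^2
 =\EE^\omega\cos\big(y(H_\Lambda-H'_\Lambda)\big)
 \le\exp\big(-y^2\Var^\omega H_\Lambda+C_ky^4\big).
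\]
Multiply these bounds. Taking first $k$ large and then $\delta$ small gives
(b).

For (c), put $s=\beta_c-\beta$. By (\ref{tail}),
\[
 \sum_{|v|>R}\Gamma(0,v)\le CR^{4-d}+C/(s^2V)\le CR^{4-d}+C\delta^2.
\]
Take $R$ large, and apply local convergence to the terms with $|v|\le R$.
\hfill$\square$

\paragraph{The singular part:}
We now verify the two hypotheses of Proposition~\ref{count} for the function
(\ref{K}), with $\rho=2$.

\begin{lemma}\label{up}
$K(x)\le CVx^2$ for $w\le|x|\le\beta_c/2$.
\end{lemma}

\noindent\emph{Proof.}
Let $s=|x|$, $h=s^{3/2}$ and $\bar m=C_2s^{1/2}$. We first bound the
magnetization by the extrapolation method of \cite{AF}. By
Lemma~\ref{comp}(a) and (I1), if $C_2$ is large then
\[
 m(\beta_c,\,h+2d\bar ms)\le C(1+2dC_2)^{1/3}s^{1/2}<\bar m\;.
\]
The GHS inequality gives $m_\beta\le2dm\chi$. Along the segment from
$(\beta_c,h+2d\bar ms)$ to $(\beta_c+s,h)$ we therefore have
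$dm/d\beta\le2d\chi\,(m-\bar m)$. So $m\le\bar m$ along the whole segment. By
monotonicity, $m(\beta,h)\le\bar m$ for all $\beta\le\beta_c+s$.

Concavity of $m$ in the field then gives $\chi(\beta,h)\le m/h\le C_2/s$. As
$s\ge w$, (\ref{cv}) yields $p_{\beta\beta}(\beta,h)\le C$ for
$|\beta-\beta_c|\le s$. Moreover,
$0\le p_{\beta h}=m_\beta\le d\,(m^2)_h$. Consequently
\[
 p_\beta(\beta_c+s,0)\le p_\beta(\beta_c+s,h)\le p_\beta(\beta_c-s,h)+Cs
 \le p_\beta(\beta_c-s,0)+d\bar m^2+Cs .
\]
By convexity,
$K(\pm s)\le Vs\,[p_\beta(\beta_c+s,0)-p_\beta(\beta_c-s,0)]\le CVs^2$.
\hfill$\square$

\begin{lemma}\label{iso}
For large $L$ and $CV^{-3/4}\le h\le1$, we have
$p(\beta_c,h)-p(\beta_c,0)\ge\frac5{12}h^{4/3}$.
\end{lemma}

\noindent\emph{Proof.}
Since $\chi(0,0)=1$, (I2) provides a $\beta\le\beta_c$ at which
$\chi=\chi(\beta,0)$ equals $h^{-2/3}$. At $(\beta,0)$, the Lee--Yang theorem
gives $\langle e^{hM}\rangle=\prod_j(1+h^2/y_j^2)$ with $y_j$ real. Because
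$\log(1+a)\ge a-a^2/2$ for $a\ge0$, the logarithm of this product is at least
its Taylor polynomial of degree four. By (I4),
\[
 p(\beta,h)-p(\beta,0)\ge\tfrac12\chi h^2-\tfrac1{12}\chi^4h^4
 =\tfrac5{12}h^{4/3}.
\]
The left side increases with $\beta$, by the Griffiths inequalities.
\hfill$\square$

\medskip
Put $\psi(x)=K(x)-\frac12\kappa Vx^2$. Lemma~\ref{up} and
Proposition~\ref{count}(a) give $|\psi(x)|\le CVx^2$ for $|x|\le\beta_c/2$
and large $L$.

\begin{lemma}\label{jump}
(a) For each $\varepsilon>0$ there is a $\delta'>0$ such that
$|\psi(-x)|\le\varepsilon Vx^2$ for $w/\delta'\le x\le\delta'$.

\noindent(b) There are $c,\lambda_1,x_0>0$ such that
$K(x)-K(-x)\ge cVx^2$ for $\lambda_1w\le x\le x_0$.
\end{lemma}

\noindent\emph{Proof.}
In both parts the range of $x$ is empty unless $L$ is large.

(a) Write $K(-x)=\int_0^x(x-s)K''(-s)\,ds$, where $K''(-s)=\Var H$ at
$(\beta_c-s,0)$. Lemma~\ref{reg}(a) gives
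$K(-x)\ge\frac12(\kappa-\varepsilon)Vx^2$. Lemma~\ref{reg}(c) bounds the
integrand from above for $s\ge w/\delta$. On the remaining range, convexity and
Lemma~\ref{up} give
\[
 \int_0^{w/\delta}K''(-s)\,ds=|K'(-w/\delta)|\le CVw/\delta\;.
\]
Hence $K(-x)\le\frac12(\kappa+\varepsilon)Vx^2+CVxw/\delta$. This suffices
when $\delta'$ is small.

(b) We adapt the convexity argument behind Griffiths' exponent inequality
\cite{Gr}. The additional point is that convexity survives the subtraction of
the regular part. By Lemma~\ref{reg}(a), the function
\[
 p(\beta,h)-\tfrac12(\kappa-\varepsilon)(\beta-\beta_c)^2
\]
is jointly convex for $|\beta-\beta_c|\le\delta$ and $0\le h\le\delta$. The
point $(\beta_c,h)$ lies midway between $(\beta_c+x,0)$ and $(\beta_c-x,2h)$.
Thus, for small $x$ and $h$,
\[
 2p(\beta_c,h)\le p(\beta_c+x,0)+p(\beta_c-x,2h)-(\kappa-\varepsilon)x^2 .
\]
By GHS and (I2), $p(\beta_c-x,2h)\le p(\beta_c-x,0)+2C_1h^2/x$.

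Take $h=(\gamma x)^{3/2}$ with $\gamma=1/(6C_1)$. Lemma~\ref{iso} applies when
$\lambda_1$ is large and $x_0$ is small, and we obtain
\[
 \frac{K(x)+K(-x)}{V}\ge(\kappa-\varepsilon)x^2+\frac56h^{4/3}
 -\frac{2C_1h^2}{x}=\Big(\kappa-\varepsilon+\frac{\gamma^2}2\Big)x^2 .
\]
By (a), $2K(-x)\le(\kappa+2\varepsilon)Vx^2$. Subtracting, and choosing
$\varepsilon=\gamma^2/12$, proves (b) with $c=\gamma^2/4$. \hfill$\square$

\paragraph{The number of zeroes:}
We prove part (i) of the theorem. Lemmas~\ref{up} and \ref{jump}(b) are the
hypotheses of Proposition~\ref{count} with $\rho=2$. So, for large $L$,
\[
 n(r)\le CVr^2\quad(r\le r_0),\qquad n(r)\ge cVr^2\quad(\lambda w\le r\le r_0),
\]
where $r_0=x_0/4$. The first bound gives $r_j\ge c(j/V)^{1/2}$ for all
$j\le V$. The second, applied at $r=C(j/V)^{1/2}$ with $C$ large, gives
$r_j\le C(j/V)^{1/2}$ for $j\le c'V$, with some $c'>0$.

Since $H$ is an integer, the zeroes repeat with period $2\pi i$. Hence
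$r_V\le C$, which covers $c'V<j\le V$. The finitely many small values of $L$
only affect the constants.

For the Lee--Yang zeroes take $X=M$ at $(\beta_c,0)$ and $\rho=4/3$. The upper
hypothesis follows from Lemma~\ref{comp}(a) and (I1), and the lower one is
Lemma~\ref{iso}. The rest of the argument is unchanged.

\paragraph{The high-temperature side:}
We prove (ii). Return to $X=H-\langle H\rangle$ and $U=\log|F|$. Since
$|F(x+iy)|=F(x)\,|\langle e^{iyH}\rangle_{\beta_c+x}|$,
Lemma~\ref{reg}(b) gives
\begin{equation}
 U(z)-\tfrac12\kappa V\operatorname{Re}z^2\le\psi(x)+\tfrac12\varepsilon Vy^2
 \qquad(z=x+iy,\ |z|\le\delta,\ L\ge1/\delta).
 \label{ridge}
\end{equation}
Along any sequence in the scaling limit, consider the subharmonic functions
\[
 W_{L,r}(\zeta)=\frac{U(r\zeta)}{Vr^2}-\frac\kappa2\operatorname{Re}\zeta^2 .
\]
Their Riesz measures put mass $1/(Vr^2)$ at $z/r$ for each zero $z$ of $F$.
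By (\ref{ridge}), the bound $|\psi(x)|\le CVx^2$ and Lemma~\ref{jump}(a),
\[
 W_{L,r}(\zeta)\le C(\operatorname{Re}\zeta)_+^2+o(1)
\]
uniformly on compact sets. Also $W_{L,r}(-1)\to0$.

By the compactness theorem for subharmonic functions
\cite[Theorem 4.1.9]{Ho}, every subsequence has a further subsequence
converging in $L^1_{\rm loc}$ to a subharmonic function $W$, with
$W\ge\limsup W_{L,r}$ at every point. Thus
$W(\zeta)\le C(\operatorname{Re}\zeta)_+^2$ and $W(-1)=0$. The maximum
principle forces $W=0$ in the open left half-plane. By upper semicontinuity,
$W=0$ on the imaginary axis too.

So the Riesz measure of $W$ vanishes in the open left half-plane. By Jensen's
formula, it gives mass $O(a^2)$ to a disc of radius $a$ centred on the
imaginary axis. A bounded segment of that axis is covered by $O(1/a)$ such
discs, so the axis has no mass either. The compact set
$\{|\zeta|\le1,\ \operatorname{Re}\zeta\le0\}$ therefore has mass zero. As the
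Riesz measures converge weakly, its mass along the sequence tends to zero.
This is (ii).

\paragraph{Impact angle and amplitude:}
We prove (iii). Lemmas~\ref{up} and \ref{jump}(b) give $c\le J\le C$ once
$\lambda$ is large. By (i), the zeroes with $r_j\le w$ contribute $O(V)$ to
$\sum r_j^{-2}$. Hence (\ref{rule}) with $\rho=2$ and $s=w$, and an integration
by parts, give
\[
 \sum_{r_j\le r}z_j^{-2}=-\frac{i}{2\pi}V\ell J+O(V),\qquad
 \sum_{r_j\le r}r_j^{-2}=2V\ell A+O(V).
\]
The first identity implies (\ref{angle}). Add its imaginary part to the second
identity and use $1-\sin2\theta=2\sin^2(\theta-\pi/4)$. This gives (\ref{amp}),
and with it the lower bound on $A$.

For the upper bound, Jensen's formula and (\ref{ridge}) give, for $s\le r$,
\[
 2\int_0^s\frac{n(a)}a\,da\le\frac1{2\pi}\int_0^{2\pi}\psi(s\cos\theta)\,d\theta
 +\frac{\varepsilon Vs^2}4\;.
\]
Multiply by $s^{-3}$ and integrate from $w$ to $r$. The left side becomes
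$V\ell A+O(V)$.

On the right, substitute $x=s|\cos\theta|$. Since $|\psi(x)|\le CVx^2$,
restoring the limits of integration to $[w,r]$ costs
$O\big(V\cos^2\theta\,\log(1/|\cos\theta|)\big)=O(V)$. Therefore
\[
 V\ell A\le\frac14\int_w^r\frac{\psi(x)+\psi(-x)}{x^3}\,dx
 +\frac{\varepsilon V\ell}4+O(V)\;.
\]
Now $\psi(x)+\psi(-x)=K(x)-K(-x)+2\psi(-x)$. By Lemma~\ref{jump}(a), the last
term contributes $o(V\ell)$. As $\varepsilon$ is arbitrary, $A\le J/8+o(1)$.
This completes the proof of the theorem.

\vspace*{0.3cm}
In conclusion, the cumulative density of Fisher zeroes of the Ising model in
$d\ge5$ has exponent $2$ on all scales above the critical window. It therefore
identifies the transition correctly as one of second order with $\alpha=0$,
without the hypothesis of a singular line. We have not proved that $G_L(r)/r^2$
converges, nor that the zeroes concentrate on the ray $\theta=\pi/4$. By
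(\ref{amp}), concentration on average over scales is equivalent to
$A-J/4\pi\to0$. In $d=3$, Proposition~\ref{count} reduces the law
$G(r)\asymp r^{2-\alpha}$ to two real bounds on the free energy, which are not
established here. The logarithmic corrections in $d=4$ are also outside the
present argument.

\end{document}
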